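\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{\operatorname{PSL}(2,\mathbb{C})}
\newcommand{\cover}[1]{\widetilde{#1}}
\newcommand{\bdy}{\partial}

\title[Five labels suffice]{Connecting essential triangulations:\\ five labels suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an equivariant labelling of the boundary components of the universal cover of a compact three-manifold.
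An ideal triangulation is $L$--essential if the two ends of each edge have different labels.
Kalelkar, Schleimer, and Segerman proved existence and connectivity of such triangulations when infinitely many labels are used.
We settle all remaining cases.
The triangulations exist exactly when at least four labels are used.
With five or more labels they are connected by 2-3 and 0-2 moves and their inverses, and the 0-2 moves are needed only at isolated triangulations.
With exactly four labels they fall into infinitely many components.

We also construct one ideal triangulation whose gluing equations yield every factor of the $A$--polynomial, apart from factors that come only from reducible or dihedral representations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Paths of essential triangulations}

To show that a quantity computed from a triangulation is a topological invariant, one usually joins any two triangulations by local moves.
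In dimension three, Matveev~\cite{Mat}, Piergallini~\cite{Pie}, and Amendola~\cite{Ame} provide such paths, made of 2-3 and 3-2 moves.
Quantities built from Thurston's gluing equations, such as the 1-loop invariant~\cite{DG}, are defined only for some triangulations, and then the path must stay among these.
Kalelkar, Schleimer, and Segerman~\cite{KSS1} introduced the following framework for this problem.

Throughout, $M$ is a compact connected three-manifold with non-empty boundary, $\cover{M}$ is its universal cover, and $\Delta_M$ is the set of components of $\bdy\cover{M}$.
A \emph{labelling} is an equivariant map $L$ from $\Delta_M$ to a set on which $\pi_1(M)$ acts.
We write $|L|$ for the cardinality of its image.
An ideal triangulation is \emph{$L$--essential} if each lift of each edge joins two different labels.
Let $\TT(M,L)$ be the set of these triangulations, up to isotopy.
A member of $\TT(M,L)$ is \emph{isolated} if no 2-3 or 3-2 move takes it to another member.

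\begin{theorem}[Kalelkar--Schleimer--Segerman~\cite{KSS1, KSS2}]
\label{Thm:KSS}
Suppose that $|L|$ is infinite.
Then $\TT(M,L)$ is non-empty and is connected by 2-3, 3-2, 0-2, and 2-0 moves.
Its non-isolated members are connected by 2-3 and 3-2 moves.
\end{theorem}

The proof repeatedly chooses a label that does not occur around a given vertex.
When $|L|$ is finite there may be no such label.
So the theorem says nothing about, for example, manifolds with finite fundamental group.

\subsection*{Counting labels}

Our main result decides existence and connectivity for every pair $(M,L)$.
The answer depends only on $|L|$.

\begin{theorem}
\label{Thm:Main}
Suppose that $L$ is any labelling of $\Delta_M$.
\begin{enumerate}
\item The set $\TT(M,L)$ is non-empty if and only if $|L| \geq 4$.
\item If $|L| \geq 5$ then $\TT(M,L)$ is connected by 2-3, 3-2, 0-2, and 2-0 moves.
Moreover, its non-isolated members are connected by 2-3 and 3-2 moves.
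\item If $|L| = 4$ then $\TT(M,L)$ has infinitely many components under 2-3, 3-2, 0-2, and 2-0 moves.
\end{enumerate}
\end{theorem}

\subsection*{Essential triangulations}

Taking $L$ to be the identity gives the \emph{essential} triangulations of~\cite{HRST}.
So $M$ has an essential ideal triangulation exactly when $\cover{M}$ has at least four boundary components.
Now take $M$ to be a closed manifold $N$ minus a ball, so that $|\Delta_M| = |\pi_1(N)|$.
Using geometrisation to list the manifolds with $|\pi_1(N)| \leq 4$, we obtain the following.

\begin{corollary}
A closed connected three-manifold has a one-vertex triangulation with no null-homotopic edge if and only if it is not $S^3$, $\mathbb{RP}^3$, or $L(3,1)$.
These triangulations are connected by 2-3, 3-2, 0-2, and 2-0 moves, except for $L(4,1)$, where there are infinitely many components. \qed
\end{corollary}

For some finite fundamental groups, existence was proved by Hodgson, Rubinstein, Segerman, and Tillmann~\cite{HRST}.

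\subsection*{Recovering representations}

Suppose that $M$ is oriented and that $\rho \colon \pi_1(M) \to \PSL$ is a representation.
An \emph{anchoring} of $\rho$ is a labelling with values in $\CP$, where $\pi_1(M)$ acts through $\rho$.
An ideal triangulation is \emph{$\rho$--regular} if some solution of its gluing equations has holonomy conjugate to $\rho$.
This holds exactly when it is $L$--essential for some anchoring $L$ of $\rho$~\cite[Section~2]{KSS1}.

\begin{corollary}
\label{Cor:Regular}
There is a $\rho$--regular ideal triangulation of $M$ if and only if some anchoring of $\rho$ takes at least four values. \qed
\end{corollary}

It is conjectured in~\cite[Section~1]{KSS1} that a once-cusped hyperbolic manifold has a single triangulation yielding all factors of the $A$--polynomial.
This calls for a triangulation that is essential for several labellings at once.
We construct one in Theorem~\ref{Thm:Many}.
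It proves the conjecture for all factors except those that come only from reducible or dihedral representations (Corollary~\ref{Cor:APoly}).
For a knot in $S^3$ the only exception is the abelian factor.
Segerman~\cite{Seg12} had earlier recovered such factors by extending the gluing equations.

\subsection*{Coloured triangulations}

When $\pi_1(M)$ acts trivially on the labels, we are dealing with properly coloured triangulations, and both thresholds have precedents.
Pezzana~\cite{Pez} showed that every closed three-manifold has a triangulation with four vertices and no edge loops.
This is a special case of Theorem~\ref{Thm:Main}(1).
Ferri and Gagliardi~\cite{FG} connect such triangulations by dipole moves, some of which change the number of vertices.
Izmestiev, Klee, and Novik~\cite[Theorem~1.1]{IKN} connect coloured simplicial triangulations of a closed three-manifold by bistellar moves, given at least five colours.
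Their paths also add and remove vertices.
Here the vertices are fixed, and the fundamental group may permute the colours.

\subsection*{Outline}

Section~\ref{Sec:Definitions} recalls foams and snakes, and the results of~\cite{KSS1} that we use.
None of these results has a hypothesis on $|L|$.
In Section~\ref{Sec:Building} we introduce \emph{walls}, which clear a chosen label away from a material vertex.
They replace the choice of an unused label, and give part (1) of Theorem~\ref{Thm:Main}.
In Section~\ref{Sec:No02} we show that five labels are enough to trade 0-2 moves for 2-3 moves.
In Section~\ref{Sec:Five} we show that the choices of walls and snakes do not matter, and deduce part (2).
Part (3) is proved in Section~\ref{Sec:Four}.
The appendix deals with the $A$--polynomial.

\section{Definitions and preliminaries}
\label{Sec:Definitions}

\subsection{Foams and labels}

We follow~\cite[Section~2]{KSS1}.
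Triangulations need not be simplicial.
A \emph{partially ideal} triangulation may have \emph{material} vertices, in the interior of $M$, as well as ideal ones.
Its dual two-complex is a \emph{foam}.
The vertices, edges, and faces of the foam are dual to tetrahedra, triangles, and edges.
Three \emph{pages} meet along each edge of a foam, and six \emph{corners} meet at each vertex.
The complementary \emph{regions} are \emph{peripheral} (collars of boundary components) or \emph{material} (balls).

Let $\calL$ be the image of $L$.
A peripheral region in $\cover{M}$ takes the label of its boundary component.
We give each material region in $M$ a label of its own, outside of $\calL$, which is shared by all of its lifts.
A foam is \emph{$L$--essential} if every face in $\cover{M}$ separates two different labels.
This agrees with the definition in~\cite{KSS1}.
From now on, foams are $L$--essential unless we say otherwise.

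The four regions at a vertex have four different labels.
It follows that the closure of a material region is an embedded ball, and that each closed face on its boundary is an embedded disk.

In local pictures we read labels from any lift; the pattern of equalities does not depend on the choice.
In such pictures we name simplices by their vertices, and write $*$ for the join.

\subsection{Moves}

The \emph{site} of a 2-3 move is a closed edge of the foam with distinct ends.
The site of a 0-2 move is an arc $\delta$ properly embedded in a face; the result is written $\F[\delta]$.
At each end of a site there is an \emph{end region}, which locally meets the site only at that point.
The move brings the two end regions into contact, so it is allowed exactly when their labels differ.
It is supported in a thin neighbourhood of its site, so moves with disjoint sites commute.
Dually, a 0-2 move inserts a \emph{pillow}: two tetrahedra glued along the two triangles that contain the new edge.

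We write $\F \sim \F'$ if isotopies and 2-3, 3-2, 0-2, and 2-0 moves take $\F$ to $\F'$, through $L$--essential foams and respecting all labels.
We write $\F \approx \F'$ if this can be done without 0-2 and 2-0 moves.

A \emph{V-move} is a 0-2 move whose site cuts off a corner.
It replaces a tetrahedron by three, the middle one forming a pillow with each of the others.
By the symmetry of this description, opposite corners give the same V-move.
So there are three \emph{directions} for a V-move at each vertex.

A \emph{bubble move} creates a material region, bounded by three bigons, at a point of an edge.

\begin{theorem}[{\cite[Section~4]{KSS1}}]
\label{Thm:Bubbles}
For any labelling $L$, any two members of $\TT(M,L)$ are joined, through $L$--essential partially ideal triangulations, by 2-3 moves, bubble moves, and their inverses. \qed
\end{theorem}

\subsection{Snakes}

The constructions here come from~\cite[Sections~3 and~5]{KSS1}.
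A \emph{snake} is an oriented arc $\gamma$ embedded in $\F$ that misses the vertices, begins and ends on edges, and changes page whenever else it meets an edge.
The edges cut $\gamma$ into \emph{segments}.
The end regions at its initial and terminal points are its \emph{source} and \emph{target}.
A lift of $\gamma$ takes the label of its source.
We call $\gamma$ \emph{safe} if, after its initial point, a lift meets no region with that label.

We \emph{build} a safe snake by making a 0-2 move along each segment in turn.
The source grows a thin finger along $\gamma$, and we obtain a foam $\F[\gamma] \sim \F$.
For a family $\Gamma$ of disjoint safe snakes we define $\F[\Gamma]$ in the same way.

A snake with peripheral source and material target can instead be \emph{inflated}: we grow the finger and then delete the bigon at its tip.
The source and target become one region, joined by a thin tube.
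The result $\F(\gamma)$ is a foam~\cite[Section~3]{KSS1}, though perhaps not an $L$--essential one.

Suppose that $D$ is a material region with a chosen lift $\cover{D}$.
We identify $\bdy D$ with $\bdy\cover{D}$ and give each of its faces the label of the region on the far side.
A face of $\bdy D$ with label $a$ is an \emph{$a$--face}.
If there are none then $a$ is \emph{absent}.

\begin{definition}
Suppose that $c \in \calL$.
A \emph{$c$--snake for $D$} is a safe snake that meets $\overline{D}$ exactly in its terminal point, and whose lift ending on $\bdy\cover{D}$ has label $c$.
A \emph{system} is a finite family of disjoint snakes for $D$, with any labels in $\calL$.
\end{definition}

Building a $c$--snake inserts a bigon labelled $c$ into an edge of $\bdy D$, and does not otherwise change $\bdy D$.
The second part of the next lemma is the algorithm ``Replace snake'' of~\cite{KSS1}.

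\begin{lemma}[{\cite[Sections~3 and~5]{KSS1}}]
\label{Lem:Replace}
Suppose that $a \in \calL$ is absent and that $\gamma$ is an $a$--snake for $D$.
Then $\F(\gamma)$ is $L$--essential.
If a second label $b \in \calL$ is absent, and $\gamma'$ is a $b$--snake for $D$ disjoint from $\gamma$, then $\F(\gamma) \sim \F(\gamma')$. \qed
\end{lemma}

\section{Building triangulations with four labels}
\label{Sec:Building}

In this section we prove the existence statement.

\begin{theorem}
\label{Thm:Exists}
The set $\TT(M,L)$ is non-empty if and only if $|L| \geq 4$.
\end{theorem}

We fix a foam $\F$, a material region $D$, and a lift $\cover{D}$.

\subsection{Finding snakes}

We use two operations on arcs.
Suppose that the first crossing along an arc $\alpha$ is with a strand $\beta$.
The part of $\alpha$ before the crossing is the core of a thin band in $\F$.
Extend the band slightly past the initial point of $\alpha$.
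To \emph{pipe} $\beta$, we push it along the band and off the initial point of $\alpha$.
This homotopy removes one crossing and creates none.

Suppose next that a lift of an embedded arc begins on a region labelled $c$, and ends at a point meeting no such region.
To \emph{truncate} the arc, we discard everything before the last point where the lift meets a region labelled $c$.
What remains is a safe snake with label $c$.

\begin{lemma}
\label{Lem:FindSnake}
Suppose that $\Gamma$ is a system.
Suppose that $\sigma$ is empty, or is the site of a move and is disjoint from $\Gamma$.
Suppose that $e \neq \sigma$ is an edge of $\bdy D$, and that $c \in \calL$ labels neither face of $\bdy D$ at $e$.
Then there is a $c$--snake for $D$ that ends on $e$ and misses $\Gamma \cup \sigma$.
\end{lemma}

\begin{proof}
The end regions of $\sigma$ have different labels.
So $\sigma$ lies in $\overline{D}$, or misses it, or meets it in one endpoint.
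Thus $\overline{D} \cup \Gamma \cup \sigma$ is a ball with disjoint whiskers attached, possibly together with a separate arc.
Let $N$ be a thin regular neighbourhood of this set.

Each component of $N$ is a ball whose boundary meets $\F$ in a connected graph.
Indeed, for $\overline{D}$ alone the graph is a copy of the one-skeleton of $\bdy D$.
A whisker inserts a bigon into an edge of this graph, or replaces a vertex by a triangle.
For a separate arc the graph is a prism, or a theta graph with a bigon inserted.

So paths in $\cover{\F}$ can be rerouted around the lifts of $N$, and the preimage of $\F - \operatorname{int} N$ is connected.
This preimage meets the closure of every peripheral region.
Choose a path in it from a region labelled $c$ to a point just outside $\cover{D}$ beside $e$, and continue straight down to $e$.
Project the path to $\F$ and put it in general position.
Remove its self-crossings by piping, and then truncate.
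\end{proof}

\begin{lemma}
\label{Lem:Disjoint}
Suppose that $\Gamma$ and $\Gamma_0$ are systems in general position.
Then there are systems $\Gamma_1, \ldots, \Gamma_k$, with the same labels and terminal edges as $\Gamma_0$, so that consecutive members of $\Gamma_0, \ldots, \Gamma_k, \Gamma$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that a snake $\alpha$ of $\Gamma$ meets $\Gamma_0$, and consider the first crossing along $\alpha$.
Take a disjoint parallel copy of $\Gamma_0$, pushed to the side from which $\alpha$ arrives there.
Pipe this copy off the initial point of $\alpha$, and truncate.
The result $\Gamma_1$ misses $\Gamma_0$ and has fewer crossings with $\Gamma$.
Now repeat.
\end{proof}

\subsection{Walls}

Fix $a \in \calL$.
The closed $a$--faces are disjoint embedded disks.
Let $f$ be one of them.
It is dual to an edge $uv$, where $v$ is dual to $\cover{D}$ and $u$ has label $a$.
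The tetrahedra around $uv$ are distinct, and form a join $uv * P$.
We call $P$ the \emph{polygon} of $f$.
Its vertices correspond to the sides of $f$.
Adjacent vertices have different labels, and none has the label of $u$ or of $v$.

\begin{definition}
A \emph{wall} for $P$ is a triangulation $W$ of $P$ by diagonals, each joining two different labels.
To \emph{wall off} $f$ is to replace $uv * P$ by $(u * W) \cup (v * W)$.
\end{definition}

This removes $f$ from $\bdy D$ and adds no new face to $\bdy D$.
The result is $L$--essential.

\begin{lemma}
\label{Lem:Wall}
A polygon in which adjacent labels differ, and which has at least three labels, has a wall.
Walling off $f$ is achieved by 2-3 moves and a 3-2 move.
These are supported near $f$ and create no edge at $v$.
\end{lemma}

\begin{proof}
If some label occurs exactly once then we use all of the diagonals from that vertex.
Suppose instead that every label present occurs at least twice.
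Since the labels do not simply alternate, some three consecutive vertices have three different labels.
Cut off the triangle they span, which we call an \emph{ear}.
Three labels remain, so we may induct.

Cutting an ear $xzy$ off $W$ corresponds to the 2-3 move across $uvz$, which creates the edge $xy$.
When only a triangle is left, a 3-2 move removes $uv$.
\end{proof}

\begin{definition}
We call $\F$ \emph{ready} (for $a$) if the polygon of every $a$--face has at least three labels.
A \emph{supply} (for $a$) is a system with exactly one snake for each $a$--face whose polygon has only two labels.
That snake must end on a side of the face, and its label must differ from $a$ and from those two labels.
\end{definition}

If $|L| \geq 4$ then supplies exist, by Lemma~\ref{Lem:FindSnake}.
If $\Gamma$ is a supply then $\F[\Gamma]$ is ready.

\begin{proof}[Proof of Theorem~\ref{Thm:Exists}]
Every tetrahedron needs four labels.
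Conversely, suppose that $|L| \geq 4$.
The barycentric subdivision of any ideal triangulation has no edge loops and no edges between ideal vertices.
So its dual foam is $L$--essential.
Pick a material region, a lift of it, and any $a \in \calL$.
Build a supply and wall off all $a$--faces.
Now $a$ is absent.
By Lemmas~\ref{Lem:FindSnake} and~\ref{Lem:Replace}, inflating an $a$--snake gives an $L$--essential foam with one fewer material region.
Repeat until none are left.
\end{proof}

\section{Doing without 0-2 moves}
\label{Sec:No02}

Call an edge of a foam \emph{rich} if its two end regions have different labels.
A rich edge is \emph{flippable} if it is not a loop; to \emph{flip} it is to make the 2-3 move along it.
The three edges of the triangular face created by a flip are flippable.
So a foam is isolated exactly when it has no flippable edge.
Here we prove the following, allowing material regions.

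\begin{theorem}
\label{Thm:No02}
Suppose that $|L| \geq 5$.
Suppose that $\F \sim \F'$ and that neither foam is isolated.
Then $\F \approx \F'$.
\end{theorem}

The idea of walking the site of a 0-2 move around its face is Matveev's~\cite[Section~1.2]{Mat}.
The idea of carrying a distant label to the site is from~\cite{KSS2}.
We arrange matters so that only one extra label is ever needed.

\subsection{Balls with four labels}

A \emph{chain} is a triangulated ball with only four labels, made from a sequence of tetrahedra by gluing each to the next along one or two triangles, matching labels.
A pillow is a chain.
So is the result of a V-move on a tetrahedron.

\begin{lemma}
\label{Lem:Sweep}
Suppose that $Q$ is a chain, that $\tau$ is a triangle of $\bdy Q$, and that $z$ is a vertex with a fifth label.
Then 2-3 and 3-2 moves take $Q \cup (z * \tau)$ to the cone $z * (\bdy Q - \operatorname{int}\tau)$.
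\end{lemma}

\begin{proof}
Absorb the tetrahedra of $Q$ into the cone one at a time, working outwards along the chain from the one containing $\tau$.
Each meets the current cone in one triangle or in two.
It is absorbed by a 2-3 move or a 3-2 move, respectively.
All new edges end at $z$, so the moves are allowed.
\end{proof}

\begin{lemma}
\label{Lem:Chains}
Suppose that $\F$ and $\F'$ agree outside of a ball $B$, and that inside $B$ each is dual to a chain.
Suppose that a flippable edge of $\F$ has an end outside of $B$.
Then $\F \approx \F'$.
In particular, a V-move on a non-isolated foam preserves its $\approx$--class.
\end{lemma}

\begin{proof}
There is an edge path that starts at a vertex in $B$, then visits distinct vertices outside of $B$, and ends with a flippable edge.
Take a shortest such path.
Suppose that it has more than one edge.
Then its second-to-last edge is not rich, so the same four labels occur at both ends of that edge.
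Flip the last edge, in both foams.
This brings a fifth label to one end of the second-to-last edge, making it flippable.

So we may assume that the path has one edge.
Enlarge $B$ along this edge to include its far vertex.
By Lemma~\ref{Lem:Sweep}, moves in the enlarged ball take both foams to the dual of the same cone.
The results are isotopic, by the Alexander trick.

For a V-move, $B$ contains only one vertex of $\F$, so every flippable edge has an end outside of $B$.
\end{proof}

\subsection{Walking around a face}

\begin{proposition}
\label{Prop:Protected}
Suppose that $\delta$ is the site of a 0-2 move on $\F$, and that $\delta$ misses some flippable edge.
Then $\F \approx \F[\delta]$.
\end{proposition}

\begin{proof}
Flip that edge in both $\F$ and $\F[\delta]$.
Call the three edges of the new triangular face \emph{spare}.
They are flippable, they miss $\delta$, and together they meet at least three vertices.
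By Lemma~\ref{Lem:Chains} we are now free to make V-moves at vertices of $\F$, in both foams.
The spare edges keep their properties.
A V-move creates no edge loop, and one in a suitable direction destroys all edge loops at its vertex.
So we may assume that $\F$ has no edge loops.

Let $f$ be the face containing $\delta$, dual to the edge $rs$.
Give each side of $f$ the label of the third region along it.
The ends of $\delta$ lie on sides with different labels.

\smallskip
\noindent\emph{Claim.}
Hold one end of $\delta$ fixed, at a point not on a spare edge.
Walk the other end along $\bdy f$, by a route whose image in $\F$ misses the fixed end.
Stop on any side whose label differs from that at the fixed end.
Then the new arc $\delta'$ satisfies $\F[\delta'] \approx \F[\delta]$.
\smallskip

Let $p$ and $q$ be dual to the end regions of $\delta$ at the fixed and moving ends.
Adjacent sides of $f$ have different labels.
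So the walk is a sequence of steps of the following two kinds.

In a \emph{slide} we pass one corner, dual to $rsqz$, where $z$ and $p$ have different labels.
The dual of $\F[\delta]$ contains a pillow with vertices $r,s,p,q$, attached to $rsqz$ along one triangle.
Lemma~\ref{Lem:Sweep} turns this into a pillow with vertices $r,s,p,z$, attached to a tetrahedron $rsqz$ along $rsz$.
That is the dual of $\F[\delta']$.

In a \emph{jump} we pass a whole side $e$ that has the label of $p$.
The edge $e$ is not a loop, and it misses $\delta$ and $\delta'$.
If $e$ is rich then we flip it, slide, and undo the flip.
Suppose that $e$ is not rich.
Join it to the fixed end by an arc in $f$, and let $B$ be a regular neighbourhood of the union of this arc and $e$.
We may take $\delta$ and $\delta'$ to lie in the ball $B$.
Inside $B$, both $\F[\delta]$ and $\F[\delta']$ are dual to chains.
Each chain consists of the two tetrahedra dual to the ends of $e$, with a pillow attached to one of them.
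Since $B$ contains only two vertices of $\F$, some spare edge has an end outside of $B$.
That edge either misses $B$ or enters it only at its other end.
So it gives a flippable edge of $\F[\delta]$, and Lemma~\ref{Lem:Chains} applies.
This proves the claim.

The boundary of $f$ may run along an edge more than once, so one end of $\delta$ may block the other.
We deal with this as follows.
From one end of $\delta$, follow $\bdy f$ to the next corner, in a direction that does not meet the other end in $\F$.
Consider the two directions for a V-move that do not involve this corner.
Make a V-move in the first direction, and then one in the second direction at the resulting middle vertex.
At the final middle vertex, four corners belong to faces created by the V-moves.
The remaining two are opposite, and one of them continues our corner of $f$.
So each of the two edges at this corner has exactly one page in $f$.
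One of these two sides has the label of the side we started from.
Walk our end of $\delta$ onto it.

Now hold that end fixed.
Nothing blocks the other end, so we walk it to an adjacent side.
The resulting 0-2 move is a V-move, and Lemma~\ref{Lem:Chains} finishes the proof.
\end{proof}

\subsection{Lively snakes}

Call a safe snake \emph{lively} if it has a segment, other than the first, whose two ends meet different triples of labels.
Building a lively snake creates consecutive pillows with different sets of labels.
So it creates a flippable edge within a thin neighbourhood of the snake.

\begin{lemma}
\label{Lem:Lively}
Suppose that $|L| \geq 5$.
Given finitely many snakes and 0-2 sites in general position in $\F$, there is a lively snake that misses them all.
Given a flippable edge, there is a lively snake that misses it.
\end{lemma}

\begin{proof}
There is a rich edge $e$, since otherwise all vertices of $\cover{\F}$ would meet the same four labels (compare~\cite{KSS2}).
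Start on an edge beside one end of $e$, with the end region there as source.
Run closely alongside $e$, and stop on an edge beside its other end.
Choose the first and last pages so that neither endpoint lies on $e$.
Where a given arc meets $e$ it uses at most two pages.
We pass it in the third, crossing $e$ to change page as needed.
We also make sure to cross $e$ at least once.
The snake is safe because $e$ is rich, and its last segment makes it lively.

If $e$ is flippable then we may instead run alongside it in one page, cross the edge beside its far end, and cut off one more corner there, away from $e$.
This snake is lively and misses $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:No02}]
For any foam $\F$, let $\Theta(\F)$ be the $\approx$--class of $\F[\gamma]$, where $\gamma$ is a lively snake.
If $\gamma$ and $\gamma'$ are disjoint and lively then Proposition~\ref{Prop:Protected} gives
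\[
\F[\gamma] \approx \F[\gamma \cup \gamma'] \approx \F[\gamma'].
\]
Any two lively snakes, in general position, both miss a third.
So $\Theta$ is well defined.

Given the site $\delta$ of a 0-2 move, choose $\gamma$ to miss $\delta$.
The proposition then gives $\Theta(\F) = \Theta(\F[\delta])$.
If $\F$ is not isolated, choose $\gamma$ to miss a flippable edge.
The proposition then shows that $\Theta(\F)$ is the class of $\F$ itself.
Hence $\Theta$ is unchanged by 2-3 moves as well, and the theorem follows.
\end{proof}

\section{Traversing foams with five labels}
\label{Sec:Five}

Throughout this section we assume that $|L| \geq 5$.
The following, with Theorem~\ref{Thm:No02}, gives Theorem~\ref{Thm:Main}(2).

\begin{theorem}
\label{Thm:Connected}
The set $\TT(M,L)$ is connected by 2-3, 3-2, 0-2, and 2-0 moves.
\end{theorem}

The plan is to show that removing a material region, as in Section~\ref{Sec:Building}, is well defined on $\sim$--classes.
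Fix $a \in \calL$.
Our foams now come with a material region $D$ and a lift $\cover{D}$, which we follow through moves and isotopies.
We write $\F \sim_a \F'$ if $\F \sim \F'$ by a path along which $a$ is always absent.

\subsection{Changing the snake}

\begin{proposition}
\label{Prop:Snake}
Suppose that $\F \sim_a \F'$.
Suppose that $\gamma$ and $\gamma'$ are $a$--snakes for $D$ in $\F$ and $\F'$.
Then $\F(\gamma) \sim \F'(\gamma')$.
\end{proposition}

\begin{proof}
Suppose that $a$ is absent before and after a move, and that the move is supported away from an $a$--snake.
Then the same move relates the two inflations of that snake.
By Lemma~\ref{Lem:FindSnake}, every move in the given path misses some $a$--snake.
So it is enough to treat the case $\F = \F'$.

By Lemma~\ref{Lem:Disjoint} we may assume that $\gamma$ and $\gamma'$ are disjoint.
Join their terminal edges by an edge path in $\bdy D$.
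By Lemma~\ref{Lem:FindSnake} we can extend $\{\gamma, \gamma'\}$ to a system with an $a$--snake ending on each edge of this path.
So we may also assume that the terminal edges of $\gamma$ and $\gamma'$ share a vertex.

Choose $b \in \calL$ different from $a$ and from the labels of the three faces of $\bdy D$ at this vertex.
Then $\gamma$ and $\gamma'$ miss the closed $b$--faces.
Choose a supply for $b$ that misses $\gamma \cup \gamma'$ and contains no $a$--snake.
This is possible because each of its snakes has only four labels to avoid.
Build the supply and wall off all $b$--faces, obtaining a foam $\mathcal{G}$.
By Lemma~\ref{Lem:Wall} this is done by moves that miss $\gamma \cup \gamma'$ and keep $a$ absent.

In $\mathcal{G}$ both $a$ and $b$ are absent.
Choose a $b$--snake $\eta$ for $D$ that misses $\gamma \cup \gamma'$.
By the first paragraph and Lemma~\ref{Lem:Replace},
\[
\F(\gamma) \sim \mathcal{G}(\gamma) \sim \mathcal{G}(\eta) \sim \mathcal{G}(\gamma') \sim \F(\gamma'). \qedhere
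\]
\end{proof}

\subsection{Changing the walls}

Two walls need not be related by diagonal exchanges through walls.
The simplest example is the hexagon labelled $xyzxyz$; see~\cite{AMV, DSN} for cyclically coloured polygons.
We get around this by enlarging the polygon.

\begin{definition}
Suppose that $p$ and $x$ are adjacent vertices of the polygon $P$ of an $a$--face.
Suppose that $c \in \calL$ differs from $a$ and from the labels of $p$ and $x$.
To \emph{stabilise} at $(p,x)$ is to replace the edge $px$ by a path $p\,x'\,w\,x$, where $x'$ has the label of $x$ and $w$ has label $c$.
A wall for $P$ is stabilised by adding the triangles $px'w$ and $pwx$.
\end{definition}

Building a $c$--snake that ends on the side corresponding to $x$ has exactly this effect on $P$.
We call such a snake \emph{stabilising}.

\begin{lemma}
\label{Lem:Polygon}
After a common sequence of stabilisations, any two walls for $P$ are related by diagonal exchanges through walls.
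\end{lemma}

\begin{proof}
Fix a label $b$ that occurs in $P$.
Suppose that a vertex $x$ labelled $b$ has two neighbours with the same label.
Let $p$ be one of them, and stabilise at $(p,x)$.
Then each of $x$ and $x'$ has neighbours with different labels.
So we may assume that this holds at every vertex labelled $b$.

Next, let $p$ be a vertex labelled $b$ and let $x$ be a neighbour.
Stabilise at $(p,x)$ and then at $(p,x')$, using two different labels $c$.
Two are available because $|L| \geq 5$.
Do this for every vertex labelled $b$.

Now consider either wall.
The triangles at a vertex $p$ labelled $b$ form a fan over a path.
This path has at least three labels, and its ends have different labels.
Close it up with one more edge, and choose a wall $V$ for the resulting polygon, by Lemma~\ref{Lem:Wall}.
Some ear of $V$ has its tip at an interior vertex of the path.
Exchanging the diagonal from $p$ to that tip creates the ear and shortens the path.
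We continue until $p$ lies in only one triangle.
This does not disturb the fan at any other vertex labelled $b$.

Do this at all vertices labelled $b$ except for one, say $p_0$.
The two walls now share the ears at those vertices.
In the rest of the polygon, $p_0$ is the only vertex labelled $b$.
Exchanges that raise the degree of $p_0$ take both walls, there, to the fan at $p_0$.
\end{proof}

\begin{lemma}
\label{Lem:Ready}
Suppose that $\F$ is ready.
Wall off all of its $a$--faces.
The $\sim_a$--class $\Psi(\F)$ of the result does not depend on the walls.
Also, $\Psi(\F[\gamma]) = \Psi(\F)$ for every stabilising snake $\gamma$.
\end{lemma}

\begin{proof}
Consider one $a$--face, dual to $uv$, with wall $W$.
A diagonal exchange in $W$ changes $(u * W) \cup (v * W)$ by a 2-3 move followed by a 3-2 move.
The only new edge is the new diagonal, so $a$ stays absent.

Now suppose that $\gamma$ stabilises at $(p,x)$.
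In the dual of $\F[\gamma]$ the triangles $vwx$ and $vwx'$ are glued together, inside the last pillow.
Wall off using the stabilised wall.
Then the tetrahedra $vpwx$ and $vpwx'$ form a pillow about $vw$.
Once that is collapsed, $upwx$ and $upwx'$ form a pillow about $pw$.
Collapsing this too leaves $\F$, walled off using $W$, with all but the last segment of $\gamma$ built.
In other words, the effect of stabilising is to build $\gamma$ in the walled foam, prolonged across the face dual to $px$.
The only new face of $\bdy D$ has label $c \neq a$.

So neither exchanges nor stabilisations alter the $\sim_a$--class.
Every stabilisation is realised by a snake, by Lemma~\ref{Lem:FindSnake}.
We finish by applying Lemma~\ref{Lem:Polygon} to one $a$--face at a time.
\end{proof}

\subsection{Keeping a label absent}

We next remove the $a$--faces from a whole path of foams.
Segerman~\cite{Seg17} removes degree-one edges from a path in a similar spirit.

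\begin{proposition}
\label{Prop:Absent}
Suppose that $\F \approx \F'$ and that $a$ is absent in both.
Then $\F \sim_a \F'$.
\end{proposition}

\begin{proof}
We extend $\Psi$ to all foams by setting $\Psi(\F) = \Psi(\F[\Gamma])$, where $\Gamma$ is a supply.
Suppose that $\Gamma$ and $\Gamma'$ are disjoint supplies.
Consider a polygon with two labels.
After $\Gamma$ is built, each vertex with one of these labels still has a neighbour with the other.
So the snakes of $\Gamma'$ are stabilising in $\F[\Gamma]$, and the same holds with $\Gamma$ and $\Gamma'$ exchanged.
Thus
\[
\Psi(\F[\Gamma]) = \Psi(\F[\Gamma \cup \Gamma']) = \Psi(\F[\Gamma']).
\]
By Lemma~\ref{Lem:Disjoint}, the extension is well defined.
If $a$ is absent then $\Psi(\F)$ is the class of $\F$.
So it remains to show that $\Psi$ is unchanged by a 2-3 move, say along $e$.

The five regions meeting $e$ have different labels.
So the move involves at most one $a$--face.
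If it involves none, choose a supply missing $e$.
The move then commutes with building the supply and with walling off, and we are done.

Suppose that it involves the $a$--face $f$, dual to $uv$.
If the move creates $f$, again choose a supply missing $e$.
The polygon of $f$ is a triangle, and walling off $f$ undoes the move.

Otherwise, the polygon of $f$ is $P$ in one of the two foams, and is $P$ with an ear $xzy$ attached in the other.
By Lemma~\ref{Lem:FindSnake} there is a system that misses $e$ and is a supply for the foam with polygon $P$.
In the other foam, this system is a supply together with at most one stabilising snake.
So after building it we may assume that both foams are ready.
Choose a wall $W$ for $P$, and use $W \cup xzy$ for the larger polygon.
Use the same walls in both foams at all other $a$--faces.
There are two cases.
\begin{itemize}
\item
Both $u$ and $v$ lie in the triangle dual to $e$.
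The move replaces $uvxz$ and $uvzy$ by $uvxy$, $uxzy$, and $vxzy$.
Here the two walled foams are equal.
\item
Only one of $u$ and $v$ lies in that triangle.
The computation is symmetric, so suppose that it is $v$.
The move replaces $uvxy$ and $vxzy$ by $uvxz$, $uvzy$, and $uxzy$.
After walling off, this last tetrahedron forms a pillow with the copy of $uxzy$ that comes from the wall.
Here the two walled foams differ by the 0-2 move that inserts this pillow. \qedhere
\end{itemize}
\end{proof}

\subsection{Cancelling bubbles}

Make a bubble move on an edge of $\F$, and flip the edge joining the bubble to a neighbouring vertex.
The result is the 1-4 move at that vertex, whichever of its four edges we began with.
So 2-3 and 3-2 moves carry a bubble from any edge to any other.
We write $\beta\F$ for the result of any bubble move on $\F$.
This foam is never isolated.
If $\F \sim \F'$ then $\beta\F \sim \beta\F'$, since we can keep the bubble away from each move.

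\begin{lemma}
\label{Lem:Cancel}
Suppose that $\beta\F \sim \beta\F'$, by a path taking the new bubble to the new bubble.
Then $\F \sim \F'$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Thm:No02} we have $\beta\F \approx \beta\F'$.
Let $D$ be the bubble.
Choose a lift $\cover{D}$, and choose $a \in \calL$ that is absent in $\beta\F$.
Follow $\cover{D}$ along the path.
At every vertex of $\cover{\F}'$ some edge has no region labelled $a$ along it.
So, moving the bubble once more, we may assume that $a$ is absent in $\beta\F'$.

Choose $a$--snakes $\gamma$ and $\gamma'$ for $D$ in the two foams.
Propositions~\ref{Prop:Absent} and~\ref{Prop:Snake} give $(\beta\F)(\gamma) \sim (\beta\F')(\gamma')$.
As observed in~\cite[Section~6]{KSS1}, an inflated snake ending in a bubble is just a finger.
That is, $(\beta\F)(\gamma)$ is obtained from $\F$ by building $\gamma$, prolonged through the bubble to the original edge.
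The prolonged snake is safe because $a$ is absent.
So $(\beta\F)(\gamma) \sim \F$, and likewise for $\F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Connected}]
Let $\F$ and $\F'$ be dual to members of $\TT(M,L)$.
Join them by a path as in Theorem~\ref{Thm:Bubbles}.
Let $k$ be the largest number of material regions along the path.
Add bubbles to each foam until it has exactly $k$ material regions.
Consecutive foams are now related by $\sim$, after renaming the labels of material regions.
So $\F$, with $k$ bubbles at distinct points of its edges, is related by $\sim$ to $\F'$ with $k$ such bubbles.
The path matches the bubbles in some order.
Any one of them can be regarded as the last to be added.
Applying Lemma~\ref{Lem:Cancel} $k$ times gives $\F \sim \F'$.
\end{proof}

\section{Four labels do not suffice}
\label{Sec:Four}

We now complete the proof of Theorem~\ref{Thm:Main}.

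\begin{theorem}
\label{Thm:Four}
Suppose that $|L| = 4$.
Then $\TT(M,L)$ has infinitely many components.
\end{theorem}

A 2-3 or 3-2 move needs five labels, so only 0-2 and 2-0 moves are available.
We first show that these never connect two different foams without bigon faces.

\begin{lemma}
\label{Lem:Reduced}
Suppose that $\F_0$ has no bigon faces, and that $\F$ is obtained from $\F_0$ by a sequence of $k$ 0-2 moves.
Then every bigon face of $\F$ can be collapsed by a 2-0 move, and the result is obtained from $\F_0$ by a sequence of $k-1$ 0-2 moves.
\end{lemma}

\begin{proof}
We induct on $k$; for $k = 0$ there are no bigons.
Write $\F = \F_1[\delta]$, where $\delta$ lies in the face $f$ of $\F_1$.
Let $b$ be a bigon of $\F$.

Suppose that $b$ meets neither new vertex.
Then $b$ is a bigon of $\F_1$ whose closure misses $\delta$.
By induction, collapsing it gives a foam $\F_2$ obtained from $\F_0$ by $k-2$ moves.
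Collapsing $b$ in $\F$ gives $\F_2[\delta]$, as required.

Suppose that $b$ meets a new vertex.
Apart from the pages containing $\delta$, each page at an end of $\delta$ gains two corners, so it does not lie in a bigon of $\F$.
Thus $b$ is either the new bigon or one of the two pieces of $f$.
In the second case $\delta$ cuts off a corner, so the move is a V-move, and its two bigons play symmetric roles.
In both cases collapsing $b$ gives $\F_1$.
\end{proof}

So every foam in the component of $\F_0$ is obtained from $\F_0$ by 0-2 moves.
In particular $\F_0$ is the only one without bigon faces.
It remains to construct infinitely many foams without bigon faces.

\begin{lemma}
\label{Lem:Sphere}
The three-sphere has a triangulation with four vertices and $100$ tetrahedra, in which no edge is a loop and every edge has degree at least four.
\end{lemma}

\begin{proof}
Triangulate $S^3$ as the join of two circles, each with vertices $0, \ldots, 9$.
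Colour the first circle alternately with two colours, and the second with two others.
The dual foam has $100$ vertices, and its faces are squares and decagons.
The ten edges of the second circle are dual to decagons whose sides correspond to the vertices of the first.
In eight of these decagons draw one arc each, joining the sides
\[
(0,4),\ (4,8),\ (8,2),\ (2,6),\ (1,5),\ (5,9),\ (9,3),\ (3,7).
\]
Do the same with the circles exchanged.
Regard the regions numbered $0$ and $1$ as peripheral, by puncturing them, and inflate the sixteen arcs in the order listed.

Each inflation joins two different regions of the same colour.
In the end there is one region of each colour, and every face still separates two colours.
Each arc has one segment, so no vertices are created.
Its decagon is cut into faces with four and six corners, and the only other change is that faces merge.
So every face has at least four corners.
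\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Four}]
Each tetrahedron in Lemma~\ref{Lem:Sphere} has four distinct vertices, so it is embedded.
Removing the interior of one leaves a triangulated ball $Q$, with the boundary of a tetrahedron and with no other vertices.
Every edge of $Q$ lies in at least three tetrahedra of $Q$.

By Theorem~\ref{Thm:Exists} there is an $L$--essential ideal triangulation of $M$.
Replace each of its tetrahedra by a copy of $Q$.
The result is $L$--essential, since each new edge joins two different vertices of an old tetrahedron.
It has no edge of degree two, and it has $99$ times as many tetrahedra.
Repeating this gives infinitely many members of $\TT(M,L)$ whose foams have no bigon faces.
They lie in different components, by Lemma~\ref{Lem:Reduced}.
\end{proof}

\appendix

\section{Many representations at once}

Truncation fails when there are several labellings, because a region may agree with a snake in one labelling and not in another.
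Instead we wind all of the snakes many times around one loop.

\begin{theorem}
\label{Thm:Many}
Suppose that $L_1, \ldots, L_k$ are anchorings of representations $\rho_1, \ldots, \rho_k$, none of which has a finite orbit in $\CP$.
Suppose that there is $g \in \pi_1(M)$ with every $\rho_i(g)$ loxodromic.
Then some ideal triangulation of $M$ is $L_i$--essential for all $i$.
\end{theorem}

\begin{proof}
A group is not a finite union of cosets of subgroups of infinite index~\cite{Neu}.
So, given finite sets $A_i, B_i \subset \CP$, some $h \in \pi_1(M)$ has $\rho_i(h)A_i \cap B_i = \emptyset$ for all $i$.
In particular we may choose $c \in \Delta_M$ so that, for all $i$, the point $z_i = L_i(c)$ is not fixed by $\rho_i(g)$.
The points $\rho_i(g^{-j})z_i$, for $j \geq 0$, are distinct.
They form a set $O_i$ that accumulates only at the repelling fixed point $\xi_i$ of $\rho_i(g)$.

\smallskip
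\noindent\emph{Edge paths.}
Let $\F$ be dual to the second barycentric subdivision of an ideal triangulation.
Let $D_1, \ldots, D_m$ be its material regions, and let $C$ be the region containing $c$.
No two peripheral regions touch.
The subdivision is simplicial, and the stars of its ideal vertices are disjoint collars.
So the closed edges of $\cover{\F}$ that touch no peripheral region form a connected graph.
The same holds for those that touch no lift of a given $D_l$, because the lifts of the corresponding star are disjoint and have connected frontiers.

Choose an edge path $\omega$ from a vertex $x$ to $gx$ that touches no peripheral region.
Arrange that, for each $l$, it passes through a vertex $x_l$ touching no lift of $D_l$.
Choose an edge path $\alpha$ from $C$ to $x$ that touches no other peripheral region.
Only finitely many regions touch $\alpha \cup \omega$.
So, by the first paragraph, we may choose lifts $\cover{D}_l$ with the following property:
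\begin{equation}
\label{Eqn:Generic}
\text{if $h\cover{D}_l$ touches $\alpha \cup \omega$ then $\rho_i(h)\xi_i \neq \xi_i$ for all $i$.}
\end{equation}
Choose an edge path $\tau_l$ from $x_l$ to $\cover{D}_l$ that touches no other lift of $D_l$.
For an integer $j_l > 0$, let $\pi_l$ be the path that runs along
\[
g^{-j_l}\alpha,\quad g^{-j_l}\omega,\ \ldots,\ g^{-1}\omega,
\]
then along $\omega$ as far as $x_l$, and then along $\tau_l$.

\smallskip
\noindent\emph{Labels.}
For each $i$, give the region $h\cover{D}_l$ the label $L_i(hg^{-j_l}c)$.
We choose the $j_l$ so that, for all $i$ and $l$, the label of $\cover{D}_l$ differs from that of each of the following regions.
\begin{itemize}
\item
\emph{Material regions touching $\pi_l$ before $\tau_l$.}
Such a region is $g^{-s}h\cover{D}_n$, where $0 \leq s \leq j_l$ and $h\cover{D}_n$ touches $\alpha \cup \omega$.
Equality of labels would put $\rho_i(hg^{-j_n})z_i$ in $O_i$.
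As $j_n$ grows, these points are distinct and converge to $\rho_i(h)\xi_i$.
By~\eqref{Eqn:Generic} they eventually avoid $O_i$.
There are finitely many pairs $(h,n)$, so it suffices to take all of $j_1, \ldots, j_m$ large.
\item
\emph{Regions other than $\cover{D}_l$ touching $\tau_l$ or $\cover{D}_l$.}
These form a finite set, independent of $j_1, \ldots, j_m$.
Each is peripheral or is a lift of some $D_n$ with $n \neq l$.
A peripheral region excludes at most one value of $j_l$ for each $i$.
A lift of $D_n$ excludes at most one value of either of $j_l$ and $j_n$ for each $i$, once the other is fixed.
So we may choose $j_1, \ldots, j_m$ in turn.
\end{itemize}

\noindent\emph{Snakes.}
Remove any backtracking from $\pi_l$.
Without creating any more, add a half-edge of $g^{-j_l}C$ at its start and a half-edge of $\cover{D}_l$ at its end.
We now perturb the images of these paths to disjoint embedded arcs in $\F$.
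Draw each passage through a vertex across the corresponding corner, with repeated passages parallel.
At each end of an edge the strands then form three stacks, one in each page.
The strand nearest to the edge in one page may cross the edge, becoming nearest in another page.
With three stacks, such crossings turn any arrangement into any other.
A strand on an added half-edge is stopped on the edge once it is nearest.

The resulting lifts touch only regions that touch the paths $\pi_l$.
Pass to subarcs that meet $g^{-j_l}C$ and $\cover{D}_l$ only at their endpoints.
Their images are disjoint snakes, and we inflate them all.
No material region remains, and each former material region has acquired the labels we assigned to it.
Each face of the new foam separates two regions that touched in $\cover{\F}$, or separates a tube from a region beside its snake.
By the choice of the $j_l$, the foam is $L_i$--essential for all $i$.
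\end{proof}

\begin{corollary}
\label{Cor:APoly}
Suppose that $M$ is oriented and that $\bdy M$ is one torus.
Let $R_1, \ldots, R_k$ be the irreducible components of $\operatorname{Hom}(\pi_1(M), \PSL)$ on which
\begin{enumerate}
\item the squared trace of some peripheral element is not constant, and
\item some representation has no invariant set of one or two points in $\CP$.
\end{enumerate}
Then some ideal triangulation of $M$ is $\rho$--regular for all $\rho$ in a Zariski dense subset of each $R_i$.
\end{corollary}

\begin{proof}
Suppose that two independent peripheral elements have constant squared trace on $R_i$.
Then the squared trace of any peripheral element takes finitely many values there, and so is constant.
This contradicts (1).
Hence, avoiding finitely many lines in $\mathbb{Z}^2$, we find a peripheral element $g$ whose squared trace is non-constant on every $R_i$.

The representations as in (2) form a Zariski open subset of $R_i$.
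On this subset the squared trace of $g$ omits only finitely many values.
So the subset contains some $\rho_i$ with $\rho_i(g)$ loxodromic.
A finite orbit of $\rho_i$ would consist of fixed points of $\rho_i(g)$, so there is none.

For $\rho$ near $\rho_i$, the attracting fixed point of $\rho(g)$ is fixed by the whole peripheral subgroup.
It defines an anchoring that varies continuously with $\rho$.
Apply Theorem~\ref{Thm:Many} to these anchorings of the $\rho_i$.
The resulting triangulation has finitely many edges, so it is also essential for the anchorings of all nearby $\rho$.
Finally, a neighbourhood of $\rho_i$ in $R_i$ is Zariski dense.
\end{proof}

\begin{remark}
Every factor of the $\PSL$ $A$--polynomial comes from a component satisfying (1).
So this triangulation yields all factors, except possibly those that come only from components of reducible or dihedral representations.
Some such exception is needed in Corollary~\ref{Cor:APoly}.
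If $\rho$ preserves a pair of points and sends a peripheral element to a loxodromic, then its anchorings take at most two values.
By Corollary~\ref{Cor:Regular}, no triangulation recovers $\rho$.

For a knot in $S^3$, an irreducible dihedral representation sends the meridian to an involution exchanging the invariant pair.
All peripheral images then have order at most two, so components of such representations fail (1).
Reducible representations give the longitude squared trace four.
So for knots only the abelian factor is excluded.
\end{remark}

\end{document}
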